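\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}
\theoremstyle{remark}
\newtheorem{rema}{{\rm\bf Remark}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\md}{mod}
\renewcommand{\Im}{{\rm Im\,}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\mm}{\mathfrak m}
\newcommand{\op}{{\rm op}}
\numberwithin{equation}{section}

\begin{document}
\title{$\tau$-regular modules over tensor products with local algebras.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a finite-dimensional algebra and $R$ a finite-dimensional commutative local algebra. We show that an $R\otimes A$-module is $\tau$-regular if and only if it is free over $R$ and its reduction is $\tau$-regular over $A$. It follows that Pfeifer's question on $\tau$-regular and $\tau^-$-regular modules has a positive answer for $R\otimes A$ whenever it has a positive answer for $A$. This covers all Jacobian algebras $A$, all monomial algebras and all algebras of finite global dimension. The question for arbitrary algebras is not settled here.
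\end{abstract}

\section{Introduction}

A module is $\tau$-regular if the codimension of its orbit in the module variety reaches the upper bound given by the Auslander--Reiten translation $\tau$. The corresponding irreducible components were introduced in \cite{GLS} and parametrized by $g$-vectors in \cite{Pla}. Dually one defines $\tau^-$-regular modules and components. Pfeifer asked whether the two classes of modules must coincide as soon as the two classes of components do. The question is recorded as open in \cite[\S1.4]{BS}. Both classes of modules coincide for Jacobian algebras by a theorem of Derksen, Weyman and Zelevinsky \cite{DWZ}. Bobi\'nski and Schr\"oer gave a positive answer for monomial algebras and for algebras of finite global dimension \cite{BS}. In all these cases an algebra with the same two classes of components has a much stronger property, called $E$-symmetry. That property is studied further in \cite{BHS}.

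We do not answer Pfeifer's question in general. We answer it for a class of algebras where $E$-symmetry usually fails. Let $R$ be a local algebra and $\Lambda=R\otimes A$. We describe all $\tau$-regular $\Lambda$-modules when $R$ is commutative and $A$ is arbitrary. The same description holds for arbitrary $R$ if maximal ranks of maps between projective $A$-modules are additive. The closest earlier result is the reduction theorem of Eisele, Janssens and Raedschelders \cite{EJR}, which compares the $\tau$-rigid modules of an algebra and of its quotient by a central nilpotent ideal. The additional difficulty for $\tau$-regular modules is that they need not be general points of their components. We handle the special points with Serre's theorem on partial Euler characteristics of Koszul complexes.

In section 4 we show that each of the two conditions in Pfeifer's question holds for $\Lambda$ exactly when $R$ is self-injective and the same condition holds for $A$. In section 5 we check that the resulting algebras are in general not $E$-symmetric. We also show that our description fails for every noncommutative local $R$ and a suitable $A$.

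\section{Basic notions and known results}

We fix an algebraically closed field $k$ and write $\otimes$ for $\otimes_k$. Algebras are nonzero, basic and finite-dimensional. Their modules are finite-dimensional right modules. We put $D=\Hom_k(-,k)$, and $\rk f$ always means the rank of $f$ over $k$.

Let $\md(A,d)$ be the variety of $A$-modules with dimension vector $d$. For $M\in\md(A,d)$ let $c(M)$ be the dimension of this variety at $M$ minus the dimension of the orbit of $M$. Put
$$
E(M)=\dim\Hom_A(M,\tau M),\qquad E^-(M)=\dim\Hom_A(\tau^-M,M).
$$
The module $M$ is called $\tau$-regular if $c(M)=E(M)$, and $\tau^-$-regular if $c(M)=E^-(M)$. Thus $M$ is $\tau^-$-regular if and only if $DM$ is a $\tau$-regular $A^{\op}$-module. The $\tau$-regular modules form an open subset of $\md(A,d)$, see \cite[\S1.2]{BS}. The irreducible components of its closure are called $\tau$-regular components, and likewise for $\tau^-$. Following \cite{BS}, we consider three conditions on $A$:
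\begin{itemize}
\item[(S1)] $E(M)=E^-(M)$ for all $M$, that is, $A$ is $E$-symmetric;
\item[(S2)] the $\tau$-regular and the $\tau^-$-regular modules are the same;
\item[(S3)] the $\tau$-regular and the $\tau^-$-regular components are the same.
\end{itemize}
Clearly (S1) implies (S2) and (S2) implies (S3). Pfeifer's question is whether (S3) implies (S2).

For projective $A$-modules $P_1$ and $P_0$ let $r_A(P_1,P_0)$ be the largest rank of a homomorphism $P_1\to P_0$. We call a homomorphism of this rank maximal. Our starting point is the following theorem of Bobi\'nski and Schr\"oer, see \cite[\S2.2]{BS}.

\begin{theorem}\label{BSthm}
Let $P_1\stackrel{h}\to P_0\to M\to0$ be a minimal projective presentation. Then $M$ is $\tau$-regular if and only if $h$ is maximal.
\end{theorem}

Any projective presentation is a direct sum of a minimal one, an identity map and a map $P\to0$. A direct summand of a maximal map is maximal. Hence {\it a module is $\tau$-regular if and only if it is the cokernel of some maximal map}. We mostly use Theorem \ref{BSthm} in this form.

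We say that $A$ has additive ranks if $r_A(P_1^m,P_0^m)=m\,r_A(P_1,P_0)$ for all projective $P_1,P_0$ and all $m\ge1$. Put $H=\Hom_A(P_1,P_0)$. For a subspace $U\subset P_1$ let $H(U)$ be the sum of the spaces $h(U)$ with $h\in H$. The description of the noncommutative rank of a space of matrices (see \cite{FR} and \cite{IQS}) gives
\begin{equation}\label{ncrank}
\lim_{m\to\infty}\frac{r_A(P_1^m,P_0^m)}{m}=\min_{U\subset P_1}\big(\dim P_1/U+\dim H(U)\big).
\end{equation}
So $A$ has additive ranks if and only if for each pair $P_1,P_0$ there is a subspace $U$ with $r_A(P_1,P_0)=\dim P_1/U+\dim H(U)$.

We also need a fact from commutative algebra. Let $S$ be a commutative noetherian local ring, $X$ a finitely generated $S$-module, and $y=(y_1,\dots,y_N)$ a sequence in the maximal ideal such that $X/yX$ has finite length. Let $\chi(y,X)$ be the alternating sum of the lengths of the Koszul homology modules. It is additive on short exact sequences in $X$.

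\begin{theorem}[Serre, see {\cite[Theorem 4.7.10]{BH}}]\label{Serre}
The length of $X/yX$ is at least $\chi(y,X)$. If equality holds and $X\ne0$, then $y$ is an $X$-regular sequence.
\end{theorem}

From now on $R$ is a local algebra with radical $\mm$. We put $\ell=\dim R$ and $\Lambda=R\otimes A$. For a $\Lambda$-module $M$ we consider the $A$-modules
$$
\overline M=M/M\mm,\qquad M^{\circ}=\{x\in M\mid x\mm=0\}.
$$
Every projective $\Lambda$-module has the form $R\otimes P$ with $P$ projective over $A$. We have
$$
\Hom_\Lambda(R\otimes P_1,R\otimes P_0)=R\otimes H,
$$
where $a\otimes h$ sends $x\otimes p$ to $ax\otimes h(p)$. For $f\in R\otimes H$ we denote by $\bar f\in H$ its residue modulo $\mm$. Then $\overline{\Coker f}=\Coker\bar f$.

\section{The description of $\tau$-regular modules}

In the next three lemmas we fix projective $A$-modules $P_1,P_0$ and a map $f\in R\otimes H$. We put $r=r_A(P_1,P_0)$.

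\begin{lemma}\label{lower}
We have $\rk f\ge\ell\rk\bar f$. If equality holds, then $\Coker f$ is free over $R$.
\end{lemma}

\begin{proof}
Regard $f$ as a map of free $R$-modules and put $\rho=\rk\bar f$. Since $R$ is local, row and column operations bring the matrix of $f$ to the form ${\rm diag}(1_\rho,g)$, where $g$ has entries in $\mm$. Hence $\rk f=\ell\rho+\rk g$. If $\rk f=\ell\rho$, then $g=0$ and the cokernel is free.
\end{proof}

\begin{lemma}\label{comm}
Suppose that $R$ is commutative. Then $\rk f\le\ell r$, and equality implies $\rk\bar f=r$.
\end{lemma}

\begin{proof}
We may assume $H\ne0$. Choose a basis $h_1,\dots,h_N$ of $H$ and write $f=\sum_j f_j\otimes h_j$. Let $\lambda_j\in k$ be the residue of $f_j\in R$. Let $T$ be the localization of $k[t_1,\dots,t_N]$ at the point $\lambda=(\lambda_1,\dots,\lambda_N)$, and put
$$
Q=\Coker\Big(\sum_jt_j\otimes h_j:\ T\otimes P_1\to T\otimes P_0\Big).
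$$
The rank of the $T$-module $Q$ is $q=\dim P_0-r$. Its fibre at $\lambda$ is $\Coker\bar f$.

The ring $S=R\otimes T$ is commutative, local and finite over $T$, and its residue field is $k$. Put $X=R\otimes Q$ and $y_j=t_j-f_j$. Then $S/yS\simeq R$ and
$$
X/yX\simeq\Coker f.
$$
A composition series of $R$ gives a filtration of $X$ with $\ell$ factors isomorphic to $Q$. On each factor $y_j$ acts as $t_j-\lambda_j$. Therefore
$$
\chi(y,X)=\ell\,\chi(t-\lambda,Q)=\ell\sum_i(-1)^i\dim\Tor_i^T(Q,k)=\ell q.
$$
The last equality holds because $Q$ has a finite free resolution over the regular local ring $T$. Theorem \ref{Serre} now gives $\dim\Coker f\ge\ell q$, which means $\rk f\le\ell r$.

Suppose that equality holds. If $Q=0$, then $\bar f$ is surjective, and so $\rk\bar f=r$. If $Q\ne0$, then $y$ is $X$-regular by Theorem \ref{Serre}, and $X$ has depth $N$ over $S$. Since $S$ is local and finite over $T$, the depth of $X$ over $T$ is also $N$. As a $T$-module $X$ is isomorphic to $Q^\ell$, so $Q$ has depth $N=\dim T$. By the Auslander--Buchsbaum formula $Q$ is free. Thus $\dim\Coker\bar f=q$, that is, $\rk\bar f=r$.
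\end{proof}

\begin{lemma}\label{add}
Suppose that $A$ has additive ranks. Then $\rk f\le\ell r$, and equality implies $\rk\bar f=r$.
\end{lemma}

\begin{proof}
By \eqref{ncrank} there is a subspace $U\subset P_1$ such that $r=\dim P_1/U+\dim V$, where $V=H(U)$. The map $f$ induces maps
$$
f':R\otimes U\to R\otimes V,\qquad f'':R\otimes(P_1/U)\to R\otimes(P_0/V),
$$
and
$$
\rk f=\rk f''+\dim\big(\Im f\cap(R\otimes V)\big)\le\ell\dim P_1/U+\ell\dim V=\ell r.
$$

Suppose that equality holds. Then $f''$ is injective and $R\otimes V\subset\Im f$. It follows that $f'$ is surjective, and hence so is its residue $\bar f'$. Choose a nonzero $z\in R$ with $\mm z=0$. Then $f''(z\otimes p)=z\otimes\bar f''(p)$ for all $p\in P_1/U$, so $\bar f''$ is injective. Consequently $\rk\bar f=\dim P_1/U+\dim V=r$.
\end{proof}

The three lemmas together give the following statement.

\begin{coro}\label{maxmaps}
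Suppose that $R$ is commutative or that $A$ has additive ranks. Then $r_\Lambda(R\otimes P_1,R\otimes P_0)=\ell\,r_A(P_1,P_0)$. A map $f\in R\otimes H$ is maximal if and only if $\bar f$ is maximal. In this case $\Coker f$ is free over $R$.
\end{coro}

\begin{theorem}\label{main}
Suppose that $R$ is commutative or that $A$ has additive ranks. A $\Lambda$-module $M$ is $\tau$-regular if and only if $M$ is free over $R$ and $\overline M$ is a $\tau$-regular $A$-module.
\end{theorem}

\begin{proof}
Let $M$ be $\tau$-regular, and write $M=\Coker f$ with $f$ maximal. By Corollary \ref{maxmaps} the module $M$ is free over $R$, and $\overline M$ is the cokernel of the maximal map $\bar f$. Hence $\overline M$ is $\tau$-regular.

Conversely, let $M$ be free over $R$, and let $P_1\stackrel h\to P_0\to\overline M\to0$ be a presentation with $h$ maximal. Lift $P_0\to\overline M$ to a homomorphism $R\otimes P_0\to M$. It is surjective because $\mm$ is nilpotent. Let $L$ be its kernel. The sequence
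$$
0\to L\to R\otimes P_0\to M\to0
$$
splits over $R$, so $\overline L=\Im h$. Lift the surjection $P_1\to\overline L$ to a surjection $R\otimes P_1\to L$. We obtain a presentation $f$ of $M$ with $\bar f=h$. It is maximal by Corollary \ref{maxmaps}, so $M$ is $\tau$-regular.
\end{proof}

The module $DM$ is free over $R^{\op}$ if and only if $M$ is injective over $R$, and $\overline{DM}\simeq D(M^\circ)$. Applying Theorem \ref{main} to $\Lambda^{\op}$ gives the dual description.

\begin{coro}\label{dual}
Suppose that $R$ is commutative or that $A^{\op}$ has additive ranks. A $\Lambda$-module $M$ is $\tau^-$-regular if and only if $M$ is injective over $R$ and $M^\circ$ is a $\tau^-$-regular $A$-module.
\end{coro}

\section{The comparison of conditions (S2) and (S3)}

We first restate (S3) in terms of presentations. The argument is of the kind used in \cite{Pla}. Consider the following condition on an algebra:
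\begin{itemize}
\item[(G)] for all projective modules $P_1,P_0$ there is a maximal map $P_1\to P_0$ whose cokernel is $\tau^-$-regular.
\end{itemize}

\begin{lemma}\label{G}
An algebra $A$ satisfies {\rm(S3)} if and only if both $A$ and $A^{\op}$ satisfy {\rm(G)}.
\end{lemma}

\begin{proof}
Fix $P_1$ and $P_0$. The maximal maps form a nonempty open subset $H^{\max}$ of the vector space $H$. Their cokernels form a vector bundle over the irreducible variety $H^{\max}$. Hence they all have the same dimension vector $d$, and locally on $H^{\max}$ they are given by a morphism to $\md(A,d)$.

Let $\mathcal U(P_1,P_0)\subset\md(A,d)$ be the set of modules isomorphic to one of these cokernels. We claim that it is open. Any presentation $P_1\to P_0\to N\to0$ with $N\in\md(A,d)$ has rank $r_A(P_1,P_0)$, so it suffices to show that having such a presentation is an open condition. The spaces $\Hom_A(P_0,N)$ form a vector bundle over $\md(A,d)$, and the surjections $\pi$ form an open subset of it. Over this subset the spaces $\Hom_A(P_1,\Ker\pi)$ form a vector bundle, and the surjections again form an open subset. Projections of vector bundles are open maps, which proves the claim.

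Let $\mathcal U$ and $\mathcal U^-$ be the sets of $\tau$-regular and $\tau^-$-regular modules in the module varieties of $A$. By Theorem \ref{BSthm}, $\mathcal U$ is the union of the sets $\mathcal U(P_1,P_0)$. If $\mathcal U$ lies in the closure of $\mathcal U^-$, then each of these nonempty open sets meets $\mathcal U^-$, and (G) holds. Conversely, assume (G). The maps with cokernel in $\mathcal U^-$ form a nonempty open subset of $H^{\max}$, which is therefore dense. So $\mathcal U(P_1,P_0)$ lies in the closure of $\mathcal U^-$.

Thus $A$ satisfies (G) if and only if $\mathcal U$ lies in the closure of $\mathcal U^-$. By duality, $A^{\op}$ satisfies (G) if and only if $\mathcal U^-$ lies in the closure of $\mathcal U$. Together these two inclusions are equivalent to (S3).
\end{proof}

\begin{theorem}\label{transfer}
Let $R$ be a local algebra. Suppose that $R$ is commutative, or that both $A$ and $A^{\op}$ have additive ranks.

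{\rm 1)} $R\otimes A$ satisfies {\rm(S2)} if and only if $R$ is self-injective and $A$ satisfies {\rm(S2)}.

{\rm 2)} $R\otimes A$ satisfies {\rm(S3)} if and only if $R$ is self-injective and $A$ satisfies {\rm(S3)}.
\end{theorem}

\begin{proof}
Suppose that $\Lambda$ satisfies (S2) or (S3). In both cases it satisfies (G) by Lemma \ref{G}. Applying (G) to the pair of projective modules $0$ and $\Lambda$, we see that $\Lambda$ is $\tau^-$-regular. By Corollary \ref{dual} it is injective over $R$. Hence $R$ is self-injective, and we assume this for the rest of the proof.

Free and injective $R$-modules now coincide. The socle of $R$ is spanned by one element $z$, and $\mm z=z\mm=0$. If a $\Lambda$-module $M$ is free over $R$, then multiplication by $z$ induces an isomorphism of $A$-modules $\overline M\simeq M^\circ$. So Corollary \ref{dual} takes the following form:
\begin{equation}\label{both}
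M\mbox{ is $\tau^-$-regular}\iff M\mbox{ is free over $R$ and $\overline M$ is $\tau^-$-regular}.
\end{equation}

1) Every $A$-module $N$ is the reduction of the $R$-free module $R\otimes N$. The assertion therefore follows by comparing \eqref{both} with Theorem \ref{main}.

2) By Corollary \ref{maxmaps}, $f\mapsto\bar f$ sends the maximal maps $R\otimes P_1\to R\otimes P_0$ onto the maximal maps $P_1\to P_0$. For such $f$ the module $\Coker f$ is free over $R$. By \eqref{both} it is $\tau^-$-regular if and only if $\Coker\bar f$ is. Hence $\Lambda$ satisfies (G) if and only if $A$ does. The hypotheses are unchanged on passing to opposite algebras, so the same is true for $\Lambda^{\op}$ and $A^{\op}$. Lemma \ref{G} finishes the proof.
\end{proof}

\begin{coro}\label{pfeifer}
Let $C$ be a commutative algebra. If {\rm(S3)} implies {\rm(S2)} for $A$, then {\rm(S3)} implies {\rm(S2)} for $C\otimes A$. This applies when $A$ is Jacobian, monomial or of finite global dimension. If $A$ is Jacobian, then both conditions hold for $C\otimes A$ exactly when $C$ is self-injective.
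\end{coro}

\begin{proof}
The algebra $C$ is a product of local algebras. By Theorem \ref{BSthm} and Lemma \ref{G}, each of the two conditions holds for a product if and only if it holds for every factor. So the first assertion follows from Theorem \ref{transfer}. Jacobian algebras satisfy (S1), see \cite{DWZ} and \cite[\S1.5]{BS}. For monomial algebras and for algebras of finite global dimension, (S1), (S2) and (S3) are equivalent \cite[\S1.6]{BS}.
\end{proof}

\begin{coro}\label{hered}
Let $A$ be hereditary and let $R$ be any local algebra. Then each of {\rm(S2)} and {\rm(S3)} holds for $R\otimes A$ if and only if $R$ is self-injective.
\end{coro}

\begin{proof}
The algebra $A$ satisfies (S1), and $A^{\op}$ is hereditary too. By Theorem \ref{transfer} it suffices to check that hereditary algebras have additive ranks.

Let $h:P_1\to P_0$ be maximal. Its image is projective, so $P=\Ker h$ is a direct summand of $P_1$. We have $\Hom_A(P,\Coker h)=0$, since otherwise we could raise the rank of $h$ by changing it on $P$. Let $U\subset P_1$ and $V\subset P_0$ be the sums of the images of all homomorphisms from $P$. Then $H(U)\subset V\subset\Im h$. Every map $P\to\Im h$ lifts to $P_1$, so $h(U)=V=H(U)$. Since $\Ker h\subset U$, we get $\rk h=\dim P_1/U+\dim H(U)$. The criterion stated after \eqref{ncrank} now applies.
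\end{proof}

\section{On the scope of the results}

We first show that the algebras of Theorem \ref{transfer} usually lie outside the class of $E$-symmetric algebras. Let $S_1,\dots,S_n$ be the simple $A$-modules. We regard them also as the simple $\Lambda$-modules.

\begin{prop}\label{notS1}
Let $R\ne k$ be local and self-injective. Suppose that for some $i\ne j$ the number
$$
b=\dim\Ext_A^1(S_i,S_j)-\dim\Ext_A^1(S_j,S_i)
$$
is nonzero. Then $R\otimes A$ does not satisfy {\rm(S1)}.
\end{prop}

\begin{proof}
For a $\Lambda$-module $M$ and $1\le s\le n$ put
$$
\begin{aligned}
\theta_s(M)&=\dim\Hom_\Lambda(M,S_s)-\dim\Ext^1_\Lambda(M,S_s),\\
\eta_s(M)&=\dim\Hom_\Lambda(S_s,M)-\dim\Ext^1_\Lambda(S_s,M),
\end{aligned}
$$
and $\delta_s=\theta_s-\eta_s$. The standard formulas for $E$-invariants, obtained from a minimal projective presentation and a minimal injective copresentation, are
$$
\begin{aligned}
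E(M)&=\dim\End_\Lambda(M)-\sum_s\theta_s(M)[M:S_s],\\
E^-(M)&=\dim\End_\Lambda(M)-\sum_s\eta_s(M)[M:S_s].
\end{aligned}
$$
Hence $E^-(M)-E(M)=\sum_s\delta_s(M)[M:S_s]$.

Take $X=S_i$ and $Y=R\otimes S_j$. If this difference vanished on $X$, $Y$ and $X\oplus Y$, we would have $\ell\,\delta_j(X)+\delta_i(Y)=0$. The algebra $R$ is projective and injective over itself, and its top and socle are simple. So the K\"unneth formula gives $\delta_j(X)=-b$ and $\delta_i(Y)=b$. Therefore $\ell\,\delta_j(X)+\delta_i(Y)=(1-\ell)b\ne0$, a contradiction.
\end{proof}

For example, take the quiver with arrows $\alpha_1,\dots,\alpha_m:1\to2$, $\beta:2\to3$ and $\gamma:3\to1$, where $m\ge3$. Paths are composed from left to right. The Jacobian algebra $A$ of the potential $\alpha_1\beta\gamma$ has the relations $\alpha_1\beta=\beta\gamma=\gamma\alpha_1=0$ and is finite-dimensional. Let $R\ne k$ be any commutative local self-injective algebra. Then $R\otimes A$ has a strongly connected quiver with loops at all vertices, and it has a wild Kronecker algebra as a quotient. It satisfies (S2) by Corollary \ref{pfeifer}, and it does not satisfy (S1) by Proposition \ref{notS1}.

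Finally, we show that commutativity of $R$ is exactly what is needed for Theorem \ref{main} to hold for all $A$. We use the classical example of skew-symmetric $3\times3$ matrices.

\begin{prop}\label{sharp}
Let $A$ be given by the quiver with arrows $a_1,a_2,a_3:1\to2$ and $b_1,b_2,b_3:2\to3$ and by the relations $a_ib_i=0$ and $a_ib_j+a_jb_i=0$. Then $N=e_1A/a_1A$ is $\tau$-regular. For every noncommutative local algebra $R$ the $R\otimes A$-module $R\otimes N$ is not $\tau$-regular.
\end{prop}

\begin{proof}
The space $\Hom_A(e_2A,e_1A)$ is spanned by the left multiplications by $a_1,a_2,a_3$. Every nonzero element of it has rank $1$ at vertex $2$ and rank $2$ at vertex $3$. So $a_1$ is a maximal map of rank $3$, and $N$ is $\tau$-regular. The map $1\otimes a_1$ is a minimal presentation of $R\otimes N$, and its rank is $3\ell$.

Choose $x,y\in\mm$ with $xy\ne yx$ and put $f=1\otimes a_1+x\otimes a_2+y\otimes a_3$. At vertex $2$ the map $f$ has rank $\ell$. At vertex $3$ it sends $\sum_ju_j\otimes b_j$ to
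$$
(u_2-xu_1)\otimes a_1b_2+(u_3-yu_1)\otimes a_1b_3+(xu_3-yu_2)\otimes a_2b_3.
$$
The kernel at this vertex is thus isomorphic to $\{u_1\in R\mid(xy-yx)u_1=0\}$, which has dimension less than $\ell$. Hence $\rk f>3\ell$, and $1\otimes a_1$ is not maximal. By Theorem \ref{BSthm} the module $R\otimes N$ is not $\tau$-regular.
\end{proof}

\begin{rema}
By Theorem \ref{transfer}, tensoring with a commutative algebra cannot produce a negative answer to Pfeifer's question unless the original algebra already gives one. Our proofs use the tensor decomposition of $\Lambda$ in an essential way. They do not decide whether (S3) implies (S2) for an arbitrary finite-dimensional algebra.
\end{rema}

\end{document}
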